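\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\def\wt{{\mathrm{wt}}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}

\title[Graph lattices and the Neumann-Zagier problem]{Graph lattices, cycle rank, and the Neumann-Zagier problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greene, Issa, and McCoy proved that a positive definite tree lattice has an irreducible vertex.
We extend their theorem to all graphs, and so to every basis of every positive definite integral lattice.
If the graph has cycle rank $b$, then the vertex with the longest dual is not a sum of more than $b+1$ nonzero elements with nonnegative pairings.
This bound is sharp for every $b$.
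It follows that a graph of cycle rank $b \ge 1$ which presents the standard diagonal lattice has a vertex of weight at most $2b$, and the linear growth is necessary.
We also treat embeddings into larger lattices.
In particular, a tree lattice of determinant $\Delta$ which embeds in a standard diagonal lattice has a vertex of weight at most $\Delta$.
\end{abstract}

\maketitle

\section{Introduction}

A {\em splitting} of a nonzero element $r$ of a positive definite integral lattice is an expression
\[
r = y_1 + \dots + y_k
\]
in which the $y_i$ are nonzero lattice elements and $y_i \cdot y_j \ge 0$ for all $i,j$.
We call $k$ its {\em length}, and we call the even integer
\[
\sum_{i \ne j} y_i \cdot y_j = |r|^2 - \sum_i |y_i|^2
\]
its {\em overlap}.
An element is {\em irreducible} if it has no splitting of length greater than one, so these two quantities measure the failure of irreducibility.
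In the standard lattice $I_n = \langle e_1,\dots,e_n\rangle$, every nonzero element splits into unit vectors, and its self-pairing is the length of that splitting plus its overlap.

Let $G$ be a finite loopless graph on a vertex set $V$, with an integer weight $\wt(v)$ on each vertex and a sign $\sigma(e) = \pm 1$ on each edge.
Parallel edges are allowed and must have equal signs.
The {\em graph lattice} $L(G)$ has basis $V$ and pairing
\[
v \cdot v = \wt(v), \qquad u \cdot v = - \sum_{e \text{ joins } u,v} \sigma(e) \quad (u \ne v).
\]
Every basis of an integral lattice arises from exactly one such graph.
The {\em cycle rank} $b(G)$ is the first Betti number of $G$.
When $L(G)$ is positive definite, we write $\{v^*\}_{v \in V}$ for the basis of $L(G) \otimes \bR$ dual to $V$.

Greene, Issa, and McCoy proved that when $G$ is a tree, a vertex with the longest dual is irreducible \cite[Theorems 1.1 and 1.2]{GIM}.
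They also observed that a general graph need not have any irreducible vertex.
We show that the cycle rank controls the failure.

\begin{thm}
\label{thm:main}
Let $L(G)$ be a positive definite graph lattice, let $b = b(G)$, and let $r$ be a vertex which maximizes $|r^*|^2$.
Then every splitting of $r$ has length at most $b+1$.
If $b \ge 1$, then every splitting of $r$ has overlap at most $b-1$.
\end{thm}

\noindent
The case $b=0$ is the theorem of \cite{GIM}.
Both bounds are attained, by Examples~\ref{ex:length} and~\ref{ex:overlap}.
Since $|r|^2 - |r-2y|^2 = 4\, y \cdot (r-y)$, the second bound says that $|r|^2$ exceeds the least self-pairing in $r + 2L(G)$ by at most $2(b-1)$.

We deduce Theorem~\ref{thm:main} from a finer result, which counts only some of the cycles and allows the summands to lie in a larger lattice.
Fix a vertex $r$ and write $r^* = \sum_{x \in V} \rho_x \, x$, so that $\rho_x = r^* \cdot x^*$.
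Call $r$ {\em dominant} if $|\rho_x| < \rho_r$ for all $x \ne r$.
Let $G_r$ be the subgraph of $G$ formed by the vertices $x$ with $\rho_x \ne 0$ and the edges $uv$ with $\rho_u \rho_v (u \cdot v) < 0$.

\begin{thm}
\label{thm:fine}
Let $L = L(G)$ be a sublattice of a positive definite integral lattice $M$, and let $m$ be the index of $L$ in the orthogonal projection of $M$ to $L \otimes \bR$.
Let $r$ be a dominant vertex, and put $\beta = b(G_r)$.
Then every splitting $r = y_1 + \dots + y_k$ in $M$ satisfies
\[
k \le \beta + m
\qquad \text{and} \qquad
\sum_{i \ne j} y_i \cdot y_j \le \beta + \Big(1 - \frac1m\Big) \frac{1}{|r^*|^2}.
\]
The second inequality is strict if $\beta \ge 1$.
\end{thm}

\noindent
The projection of $M$ lies between $L$ and its dual $L^*$, so $m$ divides $\det L$.
If $L$ and $M$ have equal rank, then $m = [M:L]$.

Recall that a cycle is {\em balanced} if the signs on its edges have product $+1$; a pair of parallel edges counts as a balanced cycle.
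Every cycle of $G_r$ is balanced.
Irreducibility itself therefore holds for a class of graphs of unbounded cycle rank.

\begin{cor}
\label{cor:unbalanced}
If $L(G)$ is positive definite and $G$ has no balanced cycle, then $L(G)$ has an irreducible vertex.
\end{cor}

Our main application bounds the weights of a graph whose lattice embeds in a diagonal lattice.

\begin{cor}
\label{cor:weight}
Suppose that $L(G)$ has determinant $\Delta$ and embeds in $I_N$ for some $N$.
Let $b = b(G)$, and let $r$ be a vertex which maximizes $|r^*|^2$.
Then
\[
\wt(r) \le
\begin{cases}
\Delta, & b = 0; \\
2(b + \Delta - 1), & b \ge 1.
\end{cases}
\]
In particular, if $L(G)$ is isometric to $I_n$, then $\wt(r) \le \max\{1,2b\}$.
\end{cor}

The case $b = 0$, $\Delta = 1$ is the Neumann-Zagier conjecture \cite{NZ,Neumann}, which grew out of a comparison between Donaldson's theorem and the Fintushel-Stern invariant.
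Issa and McCoy treated the standard star-shaped plumbings of Seifert fibered spaces \cite{IM}.
For those trees they showed that an embedding forces the central weight to be one whenever $\Delta \in \{1,2,3,5,6,7\}$, which is stronger than our bound for these particular trees when $\Delta>1$.
Greene and McCoy found an irreducible vertex in positive definite trees with just one vertex of weight less than its degree \cite[Problem 6]{FP}, and the conjecture was proved in full in \cite{GIM}.
We know of no earlier bound of this kind for graphs with cycles, or for general trees with $\Delta > 1$.

Allowing all graphs removes the restriction to plumbings from the topological application.
Let $Y$ be integer surgery on any framed link in $S^3$ with positive definite linking matrix.
That matrix presents $L(G)$ for a graph $G$ whose weights are the framings and whose edges record the linking numbers, and $\Delta = |H_1(Y)|$.
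If $Y$ bounds a smooth rational homology ball, then $L(G)$ embeds in a standard diagonal lattice by Donaldson's theorem \cite{Donaldson}.
Corollary~\ref{cor:weight} then bounds the smallest framing in terms of $b(G)$ and $|H_1(Y)|$ alone, however many components the link has.

The following examples show how little room there is for improvement.

\begin{example}
\label{ex:length}
The length bound in Theorem~\ref{thm:main} is attained for every $b \ge 1$.
Put $k = b+1$, and take the following basis of $I_{k+1} = \langle e_0, \dots, e_k \rangle$:
\[
r = e_1 + \dots + e_k, \quad x = e_0 - r, \quad w_1 = -e_0 - e_1, \quad w_j = e_{j-1} - e_j \quad (1 < j < k).
\]
Its graph consists of the path $r, w_1, \dots, w_{k-1}$ and $k$ edges from $r$ to $x$, so it has cycle rank $b$.
The dual basis is given by $w_j^* = (k-j) e_k - (e_j + \dots + e_{k-1})$, $x^* = w_1^* + e_0$, and $r^* = x^* + e_k$.
The longest of these is $r^*$, and $r$ has a splitting of length $b+1$.
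\end{example}

\begin{example}
\label{ex:overlap}
The overlap bound is attained whenever parity permits, that is, for every odd $b = 2l-1$.
Start with a vertex $r$ of weight $2b$.
Attach $b$ paths with $l$ vertices each, joining one end of each to $r$ by a double edge, and give these ends weight $3$.
Attach two more paths, with $l-1$ and $l$ vertices, by single edges.
All other weights are $2$, and all signs are $+1$.
Number the vertices of each path $j = 1,2,\dots$ from its free end.

Let $\eta$ have coefficient $1$ on $r$ and coefficients $2j/(2l+1)$, $j/l$, and $j/(l+1)$ on the three kinds of path.
Then $\eta$ is orthogonal to every vertex but $r$, and
\[
|\eta|^2 = \eta \cdot r = \frac1l + \frac1{l+1} - \frac{4}{2l+1} = \frac{1}{l(l+1)(2l+1)}.
\]
Hence the lattice is positive definite and $|r^*|^2 = l(l+1)(2l+1)$.
For $u \ne r$, the element $u^*$ is the orthogonal sum of $h r^*$, where $h \le 2l/(2l+1)$ is the coefficient of $\eta$ on $u$, and the dual to $u$ in the lattice of its own path.
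The latter has self-pairing at most $l$, by comparison with the root lattice $A_l$.
Thus $|r^*|^2 - |u^*|^2 \ge l(l+1) - l > 0$.

Now let $y$ have coefficient $l+1$ on $r$ and $j$ on the $j$th vertex of every path.
Then $y \cdot r = b$ and $|y|^2 = l$.
So $r = y + (r-y)$ is a splitting with overlap $2(b-l) = b-1$.
\end{example}

\begin{example}
One balanced cycle, however long, can leave a simple graph with no irreducible vertex.
For $n \ge 3$, the elements
\[
e_1 - e_2, \quad \dots, \quad e_{n-1} - e_n, \quad e_n - e_1 + e_0, \quad -e_0 - e_1
\]
form a basis of $I_{n+1}$ which contains no unit vector.
Its graph is a balanced $n$-cycle with one leaf attached.
In particular, the bound $2b$ of Corollary~\ref{cor:weight} is optimal for $b=1$.
\end{example}

\begin{example}
The basis $p e_1 + e_2$, $-(p+1)e_1 - e_2$ of $I_2$, with $p \ge 1$, has cycle rank $b = p^2+p$; the case $p=1$ is \cite[Example 1.4]{GIM}.
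Both weights exceed $b - \sqrt b$.
So no choice of vertex improves the bound $2b$ by more than an asymptotic factor of two.
We do not determine the optimal constant.
On the other hand, the one-vertex tree spanned by $e_1 + \dots + e_\Delta$ in $I_\Delta$ attains both the bound $\Delta$ of Corollary~\ref{cor:weight} and the length bound of Theorem~\ref{thm:fine}, with $m = \Delta$.
\end{example}

\subsection*{Methodology}
The choice of vertex, the dominance condition, and the use of the coefficients of $r^*$ come from \cite{GIM}.
The proof there is an induction over subtrees, which is not available in the presence of cycles.
We replace it by a single inequality, Lemma~\ref{lem:test}, involving an arbitrary test function on the vertices.
That inequality rests on the classical identity \eqref{eq:zariski}, familiar from Zariski's lemma on the fibers of a fibered surface.
To bound the overlap, we build the test function greedily.
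To bound the length, we obtain it from the observation of Alon and F\"uredi that a polynomial of low degree cannot be nonzero at exactly one corner of a cube \cite{AF}.
The device of using one variable per edge to constrain vertex degrees follows \cite{AFK,SV}.
The proofs below are self-contained.
They were found and written by an AI system.

\section{Preparation}

In this section and in Lemmas~\ref{lem:length} and~\ref{lem:overlap}, we keep the notation and hypotheses of Theorem~\ref{thm:fine}.
Replacing a vertex $x \ne r$ by $-x$ negates $\rho_x$, and it preserves $L$, $r^*$, and the underlying graph of $G_r$.
We may therefore assume that $\rho_x \ge 0$ for all $x$.
Let $W$ and $E$ denote the vertex and edge sets of $G_r$, and let $W' = W \setminus \{r\}$.
Degrees always refer to $G_r$, and sums over $E$ count parallel edges separately.
Distinct vertices $u,v \in W$ are joined by exactly $\max\{0,-u \cdot v\}$ edges of $G_r$.
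Put
\[
\varepsilon = \frac{1}{|r^*|^2} = \frac{1}{\rho_r}, \qquad h_x = \varepsilon \rho_x, \qquad \eta = \varepsilon r^* = \sum_{x \in W} h_x \, x.
\]
Then $h_r = 1$, and dominance gives $0 < h_x < 1$ for $x \in W'$.
Moreover, $\eta$ is orthogonal to every vertex other than $r$, and $|\eta|^2 = \eta \cdot r = \varepsilon$.

\begin{lem}
\label{lem:connected}
The graph $G_r$ is connected. Consequently, $\beta = |E| - |W'|$.
\end{lem}

\begin{proof}
Suppose that $U \subset W'$ is the vertex set of a component, and let $\omega = \sum_{u \in U} h_u u \ne 0$.
We have $u \cdot v \ge 0$ for all $u \in U$ and $v \in W \setminus U$.
Hence $0 = \omega \cdot \eta \ge |\omega|^2 > 0$, which is absurd.
\end{proof}

Let $y \in M$, and let $f : W \to \bR$ be a function with $f_r \in \{0,1\}$.
Associate to them the integers $d_x = (f_r r - y) \cdot x$, for $x \in W'$, and the {\em cost}
\[
C(y,f) = \sum_{uv \in E} h_u h_v (f_u - f_v)^2 - \sum_{x \in W'} h_x d_x (2 f_x - 1).
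\]

\begin{lem}
\label{lem:test}
With $t = y \cdot r^*$, we have
\begin{equation}
\label{eq:test}
y \cdot (r-y) \le \varepsilon t (1-t) + C(y,f).
\end{equation}
If $f_r = 0$ and equality holds, then $y = \sum_{x \in W} h_x (t - f_x) \, x$.
\end{lem}

\begin{proof}
Replacing $(y,f)$ by $(r-y,1-f)$ replaces $t$ by $1-t$ and negates both $d_x$ and $2f_x - 1$.
This preserves each side of \eqref{eq:test}, so we may assume that $f_r = 0$.

Let $\psi = \sum_{x \in W} h_x f_x \, x$, and note that $\eta \cdot \psi = 0$.
Since
\[
\sum_{u,v \in W} (u \cdot v) h_u h_v f_u^2 = \sum_{u \in W} h_u f_u^2 \, (u \cdot \eta) = 0,
\]
we have
\begin{equation}
\label{eq:zariski}
|\psi|^2 = - \frac12 \sum_{u,v \in W} (u \cdot v) h_u h_v (f_u - f_v)^2.
\end{equation}
Discarding the terms with $u \cdot v > 0$ gives
\begin{equation}
\label{eq:psi}
|\psi|^2 \le \sum_{uv \in E} h_u h_v (f_u - f_v)^2.
\end{equation}
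Next, $y \cdot \eta = \varepsilon t$ and $y \cdot x = -d_x$ for $x \in W'$.
Therefore
\begin{align*}
y \cdot r &= \varepsilon t + \sum_{x \in W'} h_x d_x, \\
|y - t \eta + \psi|^2 &= |y|^2 - \varepsilon t^2 - 2 \sum_{x \in W'} h_x d_x f_x + |\psi|^2.
\end{align*}
Adding these equations and applying \eqref{eq:psi}, we obtain
\[
y \cdot (r-y) + |y - t \eta + \psi|^2 \le \varepsilon t(1-t) + C(y,f).
\]
Both assertions follow, since $M$ is positive definite.
\end{proof}

When $M \ne L$, we need to keep track of the cases of equality.
They will lie in the set
\[
X = M \cap \Big\{ - \sum_{x \in W'} c_x \, x \ \Big| \ 0 \le c_x < 1 \Big\}.
\]
Let $\overline M \subset L^*$ denote the projection of $M$.
The values $y \cdot r^*$ for $y \in M$ form a finitely generated subgroup of $\bQ$ containing $1$, so they form the group $\frac1q \bZ$ for some integer $q \ge 1$.
Pairing with $r^*$ defines a homomorphism $\overline M / L \to \bQ/\bZ$ whose image has order $q$.
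The elements of $X$ represent distinct classes in its kernel.
Hence
\begin{equation}
\label{eq:X}
q \text{ divides } m \qquad \text{and} \qquad |X| \le m/q.
\end{equation}
For Theorem~\ref{thm:main} one only needs $M = L$, in which case $q = 1$ and $X = \{0\}$.

\begin{lem}
\label{lem:equality}
Let $y \in M$ satisfy $y \cdot (r-y) \ge 0$, and put $t = y \cdot r^*$.
Suppose that $C(y,f) \le 0$ for some $f : W \to \{0,1\}$ with $f_r = 0$.
Then $0 \le t \le 1$.
If $t \in \{0,1\}$, then $y \cdot (r-y) = 0$; moreover, $y \in X$ if $t = 0$, and $r - y \in X$ if $t=1$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:test} gives $t(1-t) \ge 0$.
If $t \in \{0,1\}$, then both sides of \eqref{eq:test} vanish.
Thus $y = -\sum_{x \in W'} h_x f_x \, x$ when $t = 0$, and $r - y = -\sum_{x \in W'} h_x (1-f_x) \, x$ when $t=1$.
These elements lie in $X$ because $0 < h_x < 1$ for $x \in W'$.
\end{proof}

The last lemma of this section supplies the greedy step in the overlap bound.
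Let $\Sigma \subset \bR^k$ denote the convex hull of the standard unit vectors.

\begin{lem}
\label{lem:simplex}
Let $a_1, \dots, a_n \in \Sigma$ with $n \ge 1$, and let $d \in \bZ^k$ have coordinate sum zero.
Then some $a \in \Sigma$ satisfies
\[
\sum_{j=1}^n |a - a_j|^2 - 2\, d \cdot a \le n-1.
\]
\end{lem}

\begin{proof}
The left side is a jointly convex function of $(a,a_1,\dots,a_n)$.
Hence the tuples $(a_1,\dots,a_n) \in \Sigma^n$ for which a suitable $a$ exists form a convex set, and it suffices to treat the case in which every $a_j$ is a standard unit vector.

In that case, $D = d + \sum_j a_j$ is an integer vector with coordinate sum $n$, and the left side equals $n + n|a|^2 - 2 D \cdot a$.
Choose an integer vector $D'$ with coordinate sum $n$ such that $0 \le D'_i \le \max\{D_i,0\}$ for all $i$.
Then $D \cdot D' \ge |D'|^2 \ge n$.
At $a = D'/n$, the left side is at most $n - |D'|^2/n \le n-1$.
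\end{proof}

\section{Proof of the main theorem}

We establish the two inequalities of Theorem~\ref{thm:fine} in turn, and then derive the other results from the introduction.

\begin{lem}
\label{lem:length}
Every splitting $r = y_1 + \dots + y_k$ in $M$ has $k \le \beta + m$.
\end{lem}

\begin{proof}
Suppose that $k > \beta + m$.
For $S \subset \{1,\dots,k-1\}$, put $y_S = \sum_{i \in S} y_i$, and note that $y_S \cdot (r - y_S) \ge 0$.
Call $S$ {\em exceptional} if it is nonempty, $y_S \cdot (r - y_S) = 0$, and $X$ contains an element $\xi \in \{y_S, r-y_S\}$.
In that case, $y_i \cdot y_j = 0$ whenever $i \in S$ and $j \notin S$.
Hence $\{ i \mid y_i \cdot \xi > 0\}$ is either $S$ or its complement in $\{1,\dots,k\}$.
It follows that $\xi \ne 0$ and, since $k \notin S$, that $\xi$ determines $S$.
By \eqref{eq:X}, there are at most $m/q - 1$ exceptional sets.

Let $E' \subset E$ consist of the edges not incident with $r$.
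Introduce variables $s_1,\dots,s_{k-1}$ and $z_e$ for $e \in E'$, and set $z_e = 0$ for $e \in E \setminus E'$.
Define linear forms
\[
t(s) = \sum_{i<k} s_i \, (y_i \cdot r^*), \qquad d_x(s) = - \sum_{i<k} s_i \, (y_i \cdot x),
\]
and the polynomial
\[
P = \prod_{S \text{ exceptional}} (1 - s_{\min S}) \ \prod_{j=1}^{q-1} \big( q\, t(s) - j \big) \prod_{x \in W'} \prod_{j=1}^{\deg(x) - 1} \Big( d_x(s) + \sum_{e \ni x} z_e - j \Big).
\]
Lemma~\ref{lem:connected} shows that $\deg(x) \ge 1$ for $x \in W'$ and that
\[
\sum_{x \in W'} (\deg(x) - 1) = |E| + |E'| - |W'| = \beta + |E'|.
\]
Since $(m/q - 1) + (q-1) \le m-1$, we find that
\[
\deg P \le m - 1 + \beta + |E'| < k - 1 + |E'|.
\]
The right side is the number of variables.
So every monomial of $P$ omits some variable, and the sum of $(-1)^{\sum s_i + \sum z_e} P(s,z)$ over all points with coordinates in $\{0,1\}$ is zero.
As $P(0,0) \ne 0$, there is another such point $(s,z)$ at which $P$ does not vanish.
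Fix it, and put $S = \{ i \mid s_i = 1\}$, $t = t(s) = y_S \cdot r^*$, and $d_x = d_x(s) = -y_S \cdot x$.
The first product in $P$ shows that $S$ is not exceptional.
The second shows that $t$ does not lie strictly between $0$ and $1$, since $qt \in \bZ$.

The third product provides a test function.
For each $x \in W'$, the integer $d_x + \sum_{e \ni x} z_e$ is either at most $0$ or at least $\deg(x)$.
Set $f_x = 0$ in the former case and $f_x = 1$ in the latter.
In both cases,
\begin{equation}
\label{eq:local}
\sum_{e \ni x} |f_x - z_e| \le d_x (2 f_x - 1).
\end{equation}
Set $f_r = 0$, so that $f_r = z_e$ for every edge $e$ at $r$.

If $S$ were empty, then every $d_x$ would vanish, and \eqref{eq:local} would force $f_x = z_e$ whenever $x$ is an end of $e$.
As $G_r$ is connected and $f_r = 0$, we would get $(s,z) = (0,0)$.
Hence $S$ is nonempty.

Consider an edge $e = uv$.
If $f_u \ne f_v$, then $z_e$ differs from one of these two values.
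Since $h_u h_v \le \min\{h_u,h_v\}$, it follows in all cases that
\[
h_u h_v (f_u - f_v)^2 \le h_u |f_u - z_e| + h_v |f_v - z_e|.
\]
Summing over $E$ and using \eqref{eq:local} gives $C(y_S,f) \le 0$.
Lemma~\ref{lem:equality} now shows first that $t \in \{0,1\}$ and then that $S$ is exceptional.
This contradiction proves the lemma.
\end{proof}

\begin{lem}
\label{lem:overlap}
If $r = y_1 + \dots + y_k$ with $y_1,\dots,y_k \in M$, then
\[
\sum_{i \ne j} y_i \cdot y_j \le \beta + \varepsilon \Big( 1 - \frac1q \Big),
\]
and the inequality is strict if $\beta \ge 1$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:connected}, we can order $W$, starting with $r$, so that each $x \in W'$ is joined to earlier vertices by $n_x \ge 1$ edges.
Then $\sum_{x \in W'} (n_x - 1) = \beta$.

We construct $k$ test functions at once, as the coordinates $f^1,\dots,f^k$ of a map $F : W \to \Sigma$.
Set $F_r = (1,0,\dots,0)$.
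For $x \in W'$, let $D_x \in \bZ^k$ be the vector whose $i$th coordinate is $(f^i_r r - y_i) \cdot x$.
Its coordinates sum to zero.
Proceeding through $W'$ in order, use Lemma~\ref{lem:simplex} to choose $F_x \in \Sigma$ so that
\[
\sum_{ux \in E, \ u < x} |F_x - F_u|^2 - 2\, D_x \cdot F_x \le n_x - 1.
\]
Multiply this by $h_x$, sum over $x$, and use $h_u h_x \le h_x$.
The result is
\[
\sum_{i=1}^k C(y_i,f^i) = \sum_{uv \in E} h_u h_v |F_u - F_v|^2 - 2 \sum_{x \in W'} h_x \, D_x \cdot F_x \le \sum_{x \in W'} h_x (n_x - 1).
\]
Since $h_x < 1$ on $W'$, the right side is at most $\beta$, and it is less than $\beta$ if $\beta \ge 1$.

The numbers $t_i = y_i \cdot r^*$ sum to $1$ and lie in $\frac1q \bZ$.
Thus $t_i^2 \ge t_i/q$ for each $i$, and $\sum_i t_i (1-t_i) \le 1 - 1/q$.
As $\sum_{i \ne j} y_i \cdot y_j = \sum_i y_i \cdot (r - y_i)$, the lemma follows by summing \eqref{eq:test} over the pairs $(y_i,f^i)$.
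\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
Combine Lemmas~\ref{lem:length} and~\ref{lem:overlap} with the bound $q \le m$ from \eqref{eq:X}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:unbalanced}]
Let $r$ maximize $|r^*|^2$.
For $x \ne r$, the elements $r^*$ and $x^*$ are linearly independent, so $|r^* \cdot x^*| < |r^*| \, |x^*| \le |r^*|^2$.
Thus $r$ is dominant, and Theorem~\ref{thm:fine} applies with $M = L(G)$ and $m=1$.
Since $\beta \le b$, every splitting of $r$ has length at most $b+1$.
If $b \ge 1$, then its overlap is less than $b$, whether $\beta = 0$ or $\beta \ge 1$.
This proves Theorem~\ref{thm:main}.

The sign of an edge $uv$ of $G_r$ is the sign of $\rho_u \rho_v$, so every cycle of $G_r$ is balanced.
If $G$ has no balanced cycle, then $\beta = 0$, and every splitting of $r$ has length one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weight}]
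Take $M = I_N$.
As above, $r$ is dominant.
Let $r = y_1 + \dots + y_k$ be its splitting into unit vectors, and put $g_i = y_i \cdot (r - y_i) \ge 0$.
The overlap is $\sum_i g_i$, and
\[
\wt(r) = \sum_{i=1}^k (1 + g_i).
\]
Let $p$ be the order of $r^*$ in $L^*/L$.
Then $p$ divides $\Delta$, and $p |r^*|^2$ is a positive integer.
Hence $\varepsilon \le p \le \Delta$.

Suppose first that $b \ge 1$.
Since $m \le \Delta$, Theorem~\ref{thm:fine} gives $k \le b + \Delta$ and $\sum_i g_i < b + \Delta - 1$.
Therefore $\wt(r) \le 2(b + \Delta - 1)$.

Now suppose that $b = 0$, so that $G_r$ is a tree, which we root at $r$.
Fix $i$, and put $d_x = -y_i \cdot x$ and $t_i = y_i \cdot r^*$.
Define $f : W \to \{0,1\}$ by working outward from $f_r = 0$: let $f_x = 1$ if $d_x > 0$, let $f_x = 0$ if $d_x < 0$, and let $f_x$ copy the value at the parent of $x$ if $d_x = 0$.
The edge from $x$ to its parent contributes at most $h_x |d_x| = h_x d_x (2f_x - 1)$ to the cost.
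So $C(y_i,f) \le 0$, and Lemmas~\ref{lem:test} and~\ref{lem:equality} give $0 \le t_i \le 1$ and $g_i \le \varepsilon t_i (1 - t_i)$.

If $t_i > 0$, then $g_i < p t_i$.
Both sides are integers, so $1 + g_i \le p t_i$.
As $\sum_i t_i = 1$, these indices contribute at most $p$ to $\wt(r)$ in total.

If $t_i = 0$, then $g_i = 0$ and $y_i \in X \setminus \{0\}$, by Lemma~\ref{lem:equality}.
Such a $y_i$ is orthogonal to all the other summands, so these indices give distinct elements of $X$.
They contribute at most $|X| - 1$ to $\wt(r)$.
The set $X$ injects into the kernel of the homomorphism $L^*/L \to \bQ/\bZ$ given by pairing with $r^*$, whose image has order $p$.
Thus $|X| \le \Delta/p$, and
\[
\wt(r) \le p + \frac{\Delta}{p} - 1 \le \Delta. \qedhere
\]
\end{proof}

\end{document}
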